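\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Yang--Mills minimizers on homogeneous four-manifolds:\\ splitting and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be a principal bundle with compact structure group $G$ over a complete, connected, oriented Riemannian four-manifold $(M,g)$. The curvature of a connection $A$ on $E$ is the sum $F_A^++F_A^-$ of a self-dual and an anti-self-dual form, and $A$ is an \emph{instanton} if one of the two vanishes. We call $A$ a \emph{minimizer} if
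$$\int_M\big(|F_{A+a}|^2-|F_A|^2\big)\geq 0$$
for every compactly supported $ad(E)$ valued $1$-form $a$. We call it a \emph{local minimizer} if, for some $\delta>0$, this holds for all such $a$ with $|a|+|\nabla_Aa|\leq\delta$. Instantons are minimizers, and one would like to know whether all local minimizers are assembled from them. Say that $A$ \emph{splits} if $ad(E)$ has parallel subbundles $k^+$ and $k^-$ such that
$$F_A^{\pm}\text{ takes values in }k^{\pm}\qquad\text{and}\qquad[k^+,k^-]=0.$$
The connection induced on $k^+$ is then self-dual, and that on $k^-$ is anti-self-dual.

Bourguignon, Lawson and Simons \cite{bls}, \cite{bl} studied this question for groups of low rank, using variations built from Killing fields. Stern \cite{st} developed their method to all orders. His main theorem asserts that, for every $G$, local minimizers split on every compact homogeneous $M$, and also on every nonnegatively curved homogeneous $M$ if $\nabla_A^jF_A\in L^2\cap L^4$ for all $j$. Ge and Xiao \cite{gx} have recently drawn consequences for irreducible connections on $S^4$. Homogeneity cannot simply be omitted: Yin \cite{y} found irreducible minimizers that are not instantons for generic metrics on $\mathbb{CP}^2\#\mathbb{CP}^2$.

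We show here that homogeneity is not the right hypothesis. Both assertions of Stern's theorem are false as stated. We identify the condition that is needed, prove the theorem under that condition without any decay assumption on the derivatives of the curvature, and show that the condition is necessary and sufficient in a natural family of spaces.

Call $M$ \emph{normal} if it has Killing fields $X_1,\dots,X_r$ with
\begin{equation}\label{normal}
\sum_i X_i\otimes X_i=g^{-1}.
\end{equation}
Such a manifold is homogeneous, and normal homogeneous spaces in the usual sense have this property. At the beginning of \cite[Section 3]{st} an inner product on the Killing fields is chosen so that evaluation at each point is isometric on the orthogonal complement of its kernel. Such an inner product exists exactly when (\ref{normal}) holds, and (\ref{normal}) does not follow from homogeneity.

\begin{theorem}\label{thmA}
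Let $M$ be normal, let $G$ be any compact Lie group, and let $A$ be a local minimizer. Suppose that $F_A$ is bounded and that $\int_{B_R}|F_A|^2=O(R^{\theta})$ as $R\to\infty$, for every $\theta>0$. Both conditions hold if the energy is finite. Then $A$ splits.
\end{theorem}

For compact normal $M$ this is what Stern's argument establishes, and our proof uses his family of variations. What is new is the noncompact case, in which the energy may now be infinite.

Our principal result shows that normality cannot be weakened to homogeneity. Identify $S^3$ with $SU(2)$, and choose a basis of $\su(2)$ with $[T_1,T_2]=T_3$ and cyclically. Write the Maurer--Cartan form as $\vartheta=\sum\theta^iT_i$, and give $S^3$ the left invariant metric
$$h=l_1^2(\theta^1)^2+l_2^2(\theta^2)^2+l_3^2(\theta^3)^2.$$
Let $\Gamma\subset SU(2)$ be a finite group acting isometrically by right multiplication. Then $Y=S^3/\Gamma$ is oriented, and it is homogeneous under left multiplication. Products with $Y$ carry the product metric.

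\begin{theorem}\label{thmB}
Suppose that $l_1<\min(l_2,l_3)$ and that $\Ad(\gamma_0)T_1=-T_1$ for some $\gamma_0\in\Gamma$.
\begin{enumerate}
\item[(a)] For all large $L$, the compact homogeneous manifold $(\IR/L\IZ)\times Y$ carries a local minimizer with group $SO(3)$ that does not split.
\item[(b)] The homogeneous manifold $\IR\times Y$ carries a minimizer with group $SU(2)$ that does not split, and $\nabla_A^jF_A\in L^2\cap L^\infty$ for all $j$.
\end{enumerate}
In both cases the holonomy algebra is $\su(2)$ and $\|F_A^+\|=\|F_A^-\|>0$.
\end{theorem}

The quaternion group $\Gamma=Q_8$ preserves $h$ for all $l_1,l_2,l_3$ and reverses each $T_i$. So on $S^3/Q_8$ the theorem applies whenever the smallest $l_i$ is unique. This is an open dense set of metrics. It contains metrics arbitrarily close to the round one, and for these both products have nonnegative sectional curvature.

Together the two theorems give a complete answer for Berger spheres with shortened Hopf fibers.

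\begin{corollary}\label{corC}
Suppose that $l_1<l_2=l_3$, and let $M$ be $\IR\times Y$ or $(\IR/L\IZ)\times Y$, with $L>0$ arbitrary. The following are equivalent.
\begin{enumerate}
\item[(i)] For every compact Lie group, every local minimizer of finite energy on $M$ splits.
\item[(ii)] $M$ is normal.
\item[(iii)] $\Ad(\Gamma)$ fixes $T_1$.
\end{enumerate}
\end{corollary}

In particular, splitting is not determined by the local geometry. The two groups of order four generated by $\exp(\pi T_1)$ and by $\exp(\pi T_2)$ give diffeomorphic, locally isometric manifolds, and (i) holds only for the first.

The connections of Theorem \ref{thmB} are found by joining an instanton to an anti-instanton across a flat connection on $Y$. We insert a twist at the junction, which keeps the two from annihilating. The hypothesis on $l_1$ makes them attract nevertheless, so the pair has less energy than its two constituents. The Chern--Simons functional then prevents any connection of such low energy from being deformed to a flat one, and we minimize among the connections trapped in this way. The reduction of the Yang--Mills equations on cylinders to ordinary differential equations is classical; see for example \cite{pa} and \cite{ilpr}. We use it only to construct a test connection. The minimization itself is over connections with no symmetry.

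In the last section we show that a compact homogeneous four-manifold is normal unless it is covered by $\IR\times S^3$. We do not decide the remaining non-normal metrics on those manifolds, for example the products with $l_1=l_2<l_3$. Nor do we decide whether a nonnegative second variation would suffice in Theorem \ref{thmA}.

\section{Preliminaries}

For $ad(E)$ valued $1$-forms we write $a\wedge a=\frac12[a\wedge a]$, so that $F_{A+a}=F_A+d_Aa+a\wedge a$. Let $P^\pm$ be the projections onto the self-dual and anti-self-dual forms, and put
$$\phi=F_A^+,\qquad\chi=F_A^-.$$
A local minimizer satisfies the Yang--Mills equation, so $\phi$ and $\chi$ are closed and coclosed. A compactly supported variation changes $\int|F^+|^2$ and $\int|F^-|^2$ by the same amount. Hence, for compactly supported $a$ that are small in $C^1$,
\begin{equation}\label{var}
0\leq 2\int\langle\chi,a\wedge a\rangle+\int|P^-(d_Aa+a\wedge a)|^2.
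\end{equation}

We use three standard analytic facts. On $\su(2)$ we take $|\xi|^2=-\tr\xi^2$, so that an instanton of charge one has energy $8\pi^2$.

\smallskip\noindent
(F1) \cite{u1}, \cite{u2}. On a homogeneous four-manifold, a Yang--Mills connection of finite energy has bounded curvature. If the curvature is bounded, then
$$\sup_{B_1(x)}|\nabla_A^jF_A|\leq C_j\,m(x),\qquad\text{where } m(x)=\|F_A\|_{L^2(B_2(x))}.$$
A sequence of Yang--Mills connections with uniformly bounded curvature has a subsequence that converges smoothly on compact sets, after gauge transformations.

\smallskip\noindent
(F2) A nonflat Yang--Mills connection on $S^4$ with Lie algebra $\su(2)$ has energy at least $8\pi^2$ \cite[Corollary 1.2]{gks}. By rescaling and removal of singularities \cite{u2}, it follows that on a fixed homogeneous four-manifold the $SO(3)$ Yang--Mills connections with energy at most $4\pi^2$ in every unit ball have uniformly bounded curvature.

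\smallskip\noindent
(F3) On a closed four-manifold, the Yang--Mills flow starting at a smooth $SO(3)$ connection of energy less than $8\pi^2$ exists smoothly for all time. Along a sequence of times it converges smoothly, after gauge transformations, to a Yang--Mills connection on the same bundle. This follows from \cite{str}, \cite{sch}, \cite{w}, since (F2) excludes bubbling; compare the proof of \cite[Corollary 1.3]{gks}.

\section{Normal spaces: splitting}

Throughout this section $M$ and $A$ are as in Theorem \ref{thmA}, and $\nabla=\nabla_A$. Following \cite{st}, we prove by induction on $N$ the statement
\begin{equation}\label{HN}
H_N:\qquad[\nabla^i\phi,\nabla^j\chi]=0\quad\text{whenever }i+j<N.
\end{equation}
Here the bracket is taken between all components. The statement $H_0$ is empty.

\subsection{An algebraic lemma}

Fix $x\in M$. For $v\in T_xM$, define covectors $b(v)$ and $f(v)$ with values in $ad(E)_x$, and a number $q(v)$, by
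$$b(v)=i_v\nabla^N_{v,\dots,v}\phi,\qquad\langle f(v),w\rangle=\langle\chi,[b(v)\wedge w]\rangle,\qquad q(v)=\langle\chi,b(v)\wedge b(v)\rangle,$$
where $w$ is an arbitrary such covector.

\begin{lemma}\label{alg}
Assume $H_N$. Then $q$ has mean zero on the unit sphere of $T_xM$. If $f$ vanishes identically for every $x$, then $H_{N+1}$ holds.
\end{lemma}

\begin{proof}
Let $\mathfrak z\subset ad(E)_x$ be the centralizer of the components of $\chi(x)$, and let $\pi$ be the projection onto $\mathfrak z^\perp$. Interchanging two derivatives in $\nabla^N\phi$ produces multiples of lower derivatives of $\phi$, and brackets $[\nabla^iF_A,\nabla^j\phi]$ with $i+j=N-2$. By $H_N$ all of these lie in $\mathfrak z$. So $\pi\nabla^N\phi$ is symmetric in its derivative indices, and the polynomial $2$-form $\omega(v)=\pi\nabla^N_{v,\dots,v}\phi$ on $T_xM$ is coclosed. Consequently $\pi b=i_v\omega$ is divergence free and tangent to the spheres about the origin.

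In spinor notation $\phi$ and $\chi$ are symmetric spinors $\phi_{AB}$ and $\chi_{A'B'}$. The Yang--Mills equation says that $\nabla_{CC'}\phi_{AB}$ is symmetric in $A,B,C$, and that $\nabla_{CC'}\chi_{A'B'}$ is symmetric in $A',B',C'$. Consider
$$S=[\nabla_{C_1C_1'}\cdots\nabla_{C_NC_N'}\phi_{AB},\,\chi_{A'B'}].$$
It is symmetric in the pairs $C_iC_i'$, and hence in all its unprimed indices. If $N\geq1$, differentiating $[\nabla^{N-1}\phi,\chi]=0$ moves one derivative onto $\chi$, and so $S$ is symmetric in all its primed indices as well. Thus $S$ is a symmetric trace free tensor of rank $N+2$. It is determined by the polynomial $p(v)=S(v,\dots,v)$.

Contracting one index of $\omega$ with one index of $\chi$ gives the spinor $[\omega_{AB},\chi_{A'B'}]$, up to a nonzero constant. Therefore $f(v)$ is a nonzero constant multiple of $S(v,\dots,v,\cdot)$; that is, $f=c\,dp$ with $c\neq0$. Since $f$ takes values in $\mathfrak z^\perp$, the divergence theorem gives
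$$2\int_{|v|\leq1}q=\int_{|v|\leq1}\langle f,\pi b\rangle=c\int_{|v|\leq1}\langle dp,\pi b\rangle=0.$$
As $q$ is homogeneous, this proves the first claim.

If $f=0$ everywhere, then $p=0$, and so $[\nabla^N\phi,\chi]=0$. Differentiating the identities in $H_N$ moves the derivatives onto $\chi$ one at a time, which gives $H_{N+1}$.
\end{proof}

\subsection{Variations}

Let $X=\sum y_iX_i$, with the $X_i$ as in (\ref{normal}) and $y$ a unit vector in $\IR^r$. Then $X$ is bounded. Its derivatives are bounded too, because $\nabla^2X$ is a contraction of $X$ with the Riemann tensor. Lift the flow of $X$ horizontally to $E$, and let $A_s,\phi_s,\chi_s$ be the pullbacks of $A,\phi,\chi$ at time $s$. Put
$$a_t=\int_0^ti_X\phi_s\,ds,\qquad c_t=\int_0^ti_X\chi_s\,ds,\qquad\Psi_t=\int_0^t[c_s\wedge i_X\phi_s]\,ds.$$
The connections $A+a_t$ are the ones introduced in \cite{st}. Since $\frac{d}{ds}A_s=i_X(\phi_s+\chi_s)$, we have $A+a_t=A_t-c_t$. Since $d_{A_t}\phi_t=0$, we have $d_{A_t}i_X\phi_t=\frac{d}{dt}\phi_t$. Hence
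$$\frac{d}{dt}F_{A+a_t}=\frac{d}{dt}\phi_t-[c_t\wedge i_X\phi_t],\qquad\text{so}\qquad F_{A+a_t}=\chi+\phi_t-\Psi_t.$$

We localize by letting the time depend on the point. Fix $N$, let $t>0$ be small, and set $R=t^{-N-1}$. Choose $0\leq\eta\leq1$ equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|d\eta|\leq C/R$. Put $\tau=t\eta$ and $a(x)=a_{\tau(x)}(x)$. This form has compact support and is $O(t)$ in $C^1$. Because each $\phi_s$ is self-dual,
\begin{equation}\label{curv}
P^-(d_Aa+a\wedge a)=P^-\big(-\Psi_\tau+d\tau\wedge i_X\phi_\tau\big).
\end{equation}
Finally, let $e=1+\int_{B_{3R}}|F_A|^2$. The function $m$ of (F1) is bounded, and the growth hypothesis gives
\begin{equation}\label{growth}
\int_{B_{2R}}m^2\leq Ce,\qquad e=O(t^{-1/4}).
\end{equation}

\subsection{The induction}

\begin{proposition}\label{ind}
$H_N$ implies $H_{N+1}$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $y$. The Taylor coefficients of $\phi_s$ and $\chi_s$ are iterated covariant Lie derivatives along $X$. These agree with iterated covariant derivatives up to lower derivatives acted on in the form indices only. By $H_N$ and (F1), $\Psi_\tau=O(t^{N+2}m)$. Also $d\tau\wedge i_X\phi_\tau=O(t^{N+2}m)$, by the choice of $R$. So (\ref{curv}) gives
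\begin{equation}\label{est1}
\int|P^-(d_Aa+a\wedge a)|^2=O(t^{2N+4}e).
\end{equation}
In the same way, modulo terms that commute with $\chi$,
$$a=\frac{\tau^{N+1}}{(N+1)!}\,b(X)+O(t^{N+2}m).$$
Terms that commute with $\chi$ do not contribute to $\langle\chi,[a\wedge\cdot\,]\rangle$. Therefore
\begin{equation}\label{est2}
\int\langle\chi,a\wedge a\rangle=\frac{t^{2N+2}}{((N+1)!)^2}\,Q_t(y)+O(t^{2N+3}e),\qquad Q_t(y)=\int\eta^{2N+2}q(X).
\end{equation}
By (\ref{var}), $Q_t\geq-Cte$ on the unit sphere of $\IR^r$.

We now use normality. If $y$ is a standard Gaussian vector in $\IR^r$, then by (\ref{normal}) $\sum y_iX_i(x)$ is a standard Gaussian vector in $T_xM$. By Lemma \ref{alg}, the homogeneous polynomial $Q_t$ has mean zero on the unit sphere. Its $L^1$ norm there is consequently $O(te)$. Its degree is fixed, so $\sup|Q_t|=O(te)$ as well. Thus the left side of (\ref{est2}) is $O(t^{2N+3}e)$.

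Let $w$ be a fixed compactly supported $1$-form, and apply (\ref{var}) to $a+sw$ with $s=\pm t^{N+3/2}$. For small $t$ we have $\eta=1$ on the support of $w$. The estimates above give
$$0\leq\pm\frac{2t^{2N+5/2}}{(N+1)!}\int\langle f(X),w\rangle+O(t^{2N+3}e).$$
By (\ref{growth}) the error is $O(t^{2N+11/4})$. Letting $t\to0$, we get $f(X)=0$. The $X_i$ span every tangent space, so Lemma \ref{alg} gives $H_{N+1}$.
\end{proof}

\subsection{Splitting}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $k_x^+$ be the Lie subalgebra of $ad(E)_x$ generated by the components of all $\nabla^j\phi(x)$, and define $k_x^-$ in the same way from $\chi$. By Proposition \ref{ind}, $[k_x^+,k_x^-]=0$.

A homogeneous metric is real analytic, and so $A$ is real analytic in local Coulomb gauges, by analytic elliptic regularity. Transport a component of $\nabla^j\phi$ back to $x$ along a geodesic starting at $x$. The result is an analytic function of arclength whose Taylor coefficients lie in $k_x^+$, so it takes values in $k_x^+$. Hence $k^+$ is preserved by parallel transport along all broken geodesics, and it is a parallel subbundle. The same argument applies to $k^-$.
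\end{proof}

\section{Quotients of $\IR\times S^3$: failure of splitting}

We assume the hypotheses of Theorem \ref{thmB}. Since $l_1$ differs from $l_2$ and $l_3$, every element of $\Ad(\Gamma)$ sends $T_1$ to $\pm T_1$. Put $\sigma=\exp(\pi T_1)$. Then $\sigma^2=-1$, and $\Ad(\sigma)=\diag(1,-1,-1)$ commutes with $\Ad(\Gamma)$. The element $\Ad(\gamma_0)$ is a half turn about an axis perpendicular to $T_1$. Hence
\begin{equation}\label{quat}
\gamma_0^2=-1,\qquad\gamma_0\sigma=-\sigma\gamma_0,\qquad|\Gamma|\geq4.
\end{equation}

\subsection{Bundles and the Chern--Simons functional}

Let $P$ be the $SO(3)$ bundle over $\IR\times Y$ associated with $\Ad:\Gamma\to SO(3)$. It lifts to the $SU(2)$ bundle associated with the inclusion of $\Gamma$. A connection on $P$ is an $\su(2)$ valued $1$-form $A$ on $\IR\times S^3$ satisfying
$$R_\gamma^*A=\Ad(\gamma^{-1})A\qquad(\gamma\in\Gamma),$$
where $R_\gamma$ is right multiplication. Closing $P$ up by $\Ad(\sigma)$ gives a bundle $P_L$ over $(\IR/L\IZ)\times Y$. Its connections are the connections on $P$ that also satisfy
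$$A(t+L)=\Ad(\sigma)A(t).$$

For an interval $I$, put
$$\cE(A;I)=\frac1{8\pi^2}\int_{I\times S^3}|F_A|^2.$$
For a connection on $P_L$, let $\cE(A)$ be the value on one period. The Yang--Mills energy on $P_L$ is $8\pi^2\cE/|\Gamma|$. By (\ref{quat}) it is less than $4\pi^2$ when $\cE<2$, so (F2) and (F3) are available in that range.

Let $\cs$ be the real valued Chern--Simons functional on $\su(2)$ valued $1$-forms on $S^3$, normalized by $\cs(0)=0$ and
$$\cs(u^{-1}Bu+u^{-1}du)=\cs(B)+\deg u\qquad\text{for }u:S^3\to SU(2).$$
In particular $\cs(\vartheta)=1$. Let $B_t$ denote the restriction of $A$ to $\{t\}\times S^3$. With the appropriate orientation,
\begin{equation}\label{stokes}
\cs(B_t)-\cs(B_s)=\frac1{8\pi^2}\int_{[s,t]\times S^3}\big(|F_A^+|^2-|F_A^-|^2\big).
\end{equation}
So $|\cs(B_t)-\cs(B_s)|\leq\cE(A;[s,t])$. On $P_L$ the function $t\mapsto\cs(B_t)$ has period $L$, and therefore $\|F_A^+\|=\|F_A^-\|$.

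\begin{lemma}\label{slice}
For every $\epsilon>0$ there is $\delta>0$ such that $\|F_B\|_{L^2(S^3)}<\delta$ implies that $\cs(B)$ is at distance less than $\epsilon$ from $\IZ$.
\end{lemma}

\begin{proof}
Suppose that $\|F_{B_j}\|_{L^2}\to0$. By \cite{u1}, after gauge transformations a subsequence converges weakly in $W^{1,2}$ to a flat connection. Gauge transformations change $\cs$ by integers. The functional $\cs$ is continuous under weak $W^{1,2}$ convergence, since $W^{1,2}$ embeds compactly in $L^3$. Finally, flat connections on $S^3$ are pure gauge, so $\cs$ is an integer at the limit.
\end{proof}

\begin{lemma}\label{liouville}
A bounded, closed and coclosed real $2$-form on $\IR\times S^3$ vanishes. Consequently, let $A$ be a Yang--Mills connection on $P$ with bounded curvature, such that neither $F_A^+$ nor $F_A^-$ vanishes identically. Then $A$ has holonomy algebra $\su(2)$ and does not split.
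\end{lemma}

\begin{proof}
The self-dual and anti-self-dual parts of the form are closed. Write either part as $dt\wedge\psi\pm*\psi$, with $\psi(t)$ a $1$-form on $S^3$. Then $d^*\psi=0$ and $\partial_t\psi=\pm*d\psi$. On coclosed $1$-forms the operator $*d$ is self-adjoint with discrete spectrum, and it has no kernel because $H^1(S^3;\IR)=0$. Each eigencomponent of $\psi$ is thus a bounded multiple of a nonconstant real exponential, and so it is zero.

Two nonzero commuting subspaces of $\su(2)$ are equal and one dimensional. So if $A$ split, its curvature would take values in a parallel line subbundle. The same would be true if its holonomy algebra were smaller than $\su(2)$. On $\IR\times S^3$ this line bundle has a parallel unit section. The coefficient of $F_A$ with respect to that section is a nonzero, bounded, closed and coclosed form, which is impossible.
\end{proof}

\subsection{A test connection}

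Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put $\lambda_i=l_i/(l_jl_k)$. Since $\lambda_i$ is proportional to $l_i^2$, we have $\lambda_1<\min(\lambda_2,\lambda_3)$. Consider the forms
\begin{equation}\label{ansatz}
A=\sum_ia_i(t)\,\theta^iT_i.
\end{equation}
Such a form is a connection on $P$ if $\diag(a_1,a_2,a_3)$ commutes with $\Ad(\Gamma)$. This is automatic when $l_2\neq l_3$, because $\Ad(\Gamma)$ is then diagonal. When $l_2=l_3$ it suffices that $a_2=a_3$.

From $d\theta^i=-\theta^j\wedge\theta^k$ we get
$$F_A=\sum_i\big(a_i'\,dt\wedge\theta^i+(a_ja_k-a_i)\,\theta^j\wedge\theta^k\big)T_i.$$
We have $|T_i|^2=\frac12$, and $\theta^1\wedge\theta^2\wedge\theta^3$ has total volume $16\pi^2$. Put $W=a_1^2+a_2^2+a_3^2-2a_1a_2a_3$. Then
\begin{align}
\cE(A;I)&=\int_I\sum_i\big(\lambda_i^{-1}a_i'^2+\lambda_i(a_i-a_ja_k)^2\big)\,dt\notag\\
&=\int_I\Big(\sum_i\lambda_i^{-1}\big(a_i'+\lambda_i(a_i-a_ja_k)\big)^2-W'\Big)\,dt.\label{bog}
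\end{align}
The critical points of $W$ are the origin, where $W=0$, and the four points with $a_i=\pm1$ and $a_1a_2a_3=1$, where $W=1$.

\begin{lemma}\label{kink}
The system $a_i'=\lambda_i(a_ja_k-a_i)$ has a solution in the open cube $(0,1)^3$ that tends to $(1,1,1)$ as $t\to-\infty$ and to $0$ as $t\to\infty$. It satisfies $a_2,a_3=o(a_1)$ as $t\to\infty$. If $l_2=l_3$, then $a_2=a_3$.
\end{lemma}

\begin{proof}
The system is a downward gradient flow for $W$. The Hessian of $W$ at $(1,1,1)$ has one negative and two positive eigenvalues, so the unstable manifold of that point is a curve. Its tangent is the positive vector with components $\lambda_i/(\mu+2\lambda_i)$, where $\mu>0$ solves $\sum_i\lambda_i/(\mu+2\lambda_i)=1$. So exactly one branch of the curve enters the cube. If $l_2=l_3$, this branch is invariant under the interchange of $a_2$ and $a_3$.

In the cube we have
$$a_i'\geq-\lambda_ia_i,\qquad(1-a_i)'\geq-\lambda_i(1-a_i),$$
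so the solution never leaves it. It converges to a critical point with $W<1$, which must be the origin.

The first inequality gives $a_1\geq ce^{-\lambda_1t}$ for $t\geq0$, with $c>0$. On the other hand, $\rho=a_2^2+a_3^2$ satisfies
$$\tfrac12\rho'=-\lambda_2a_2^2-\lambda_3a_3^2+(\lambda_2+\lambda_3)a_1a_2a_3\leq-\big(\min(\lambda_2,\lambda_3)-o(1)\big)\rho.$$
Since $\lambda_1<\min(\lambda_2,\lambda_3)$, it follows that $\rho=o(a_1^2)$.
\end{proof}

By (\ref{bog}) this solution has $\cE=1$. The next proposition says that it can be joined to a twisted copy of its time reverse at a total cost below $2$.

\begin{proposition}\label{test}
There is a smooth connection $A^0$ on $P$ with $\cE(A^0;\IR)<2$ such that, for some $t_0$, $A^0=\vartheta$ for $t\leq-t_0$ and $A^0=\Ad(\sigma)\vartheta$ for $t\geq t_0$.
\end{proposition}

\begin{proof}
Follow the solution of Lemma \ref{kink} up to a large time $T$. Put $s=a_1(T)$ and $\kappa=|(a_2,a_3)(T)|$, so that $\kappa=o(s)$. On $[T,T+1]$ continue the path by
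$$a_1(t)=se^{-\lambda_1(t-T)},\qquad(a_2,a_3)(t)=(T+1-t)\,(a_2,a_3)(T).$$
On this interval each expression $a_i'+\lambda_i(a_i-a_ja_k)$ is $O(\kappa)$. The path ends at $(se^{-\lambda_1},0,0)$, where $W=s^2e^{-2\lambda_1}$. By (\ref{bog}), its energy on $(-\infty,T+1]$ is
$$1-s^2e^{-2\lambda_1}+O(\kappa^2).$$
This is less than $1$ when $T$ is large.

The endpoint is fixed by $\diag(1,-1,-1)$. Extend the path by setting
$$a(T+1+t)=\diag(1,-1,-1)\,a(T+1-t).$$
The result is a piecewise smooth path from $(1,1,1)$ to $(1,-1,-1)$ with energy less than $2$. At an arbitrarily small cost in energy we can smooth its corners and make it constant near $\pm\infty$. When $l_2=l_3$, every step preserves the relation $a_2=a_3$. So (\ref{ansatz}) gives the required connection.
\end{proof}

For $L>2t_0$, the restriction of $A^0$ to $[-L/2,L/2]$ defines a connection on $P_L$.

\subsection{Minimization on the compact manifold}

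Fix $E_0$ with $\cE(A^0;\IR)<E_0<2$. Put $\epsilon=(2-E_0)/4<\frac12$, and take $\delta$ from Lemma \ref{slice}. Call a time $t$ \emph{good} for $A$ if $\|F_{B_t}\|_{L^2(S^3)}<\delta$. Since
$$\int_I\|F_{B_t}\|_{L^2}^2\,dt\leq8\pi^2\cE(A;I),$$
an interval of length at least $L_0=16\pi^2/\delta^2$ on which $\cE<2$ contains a good time. From now on $L>\max(L_0,2t_0,2)$.

\begin{lemma}\label{invariant}
Let $A$ be a connection on $P_L$ with $\cE(A)<E_0$. The integer $n(A)$ nearest to $\cs(B_t)$ is the same for all good times $t$. Moreover:
\begin{enumerate}
\item[(a)] $n$ is locally constant in the $C^1$ topology;
\item[(b)] the parity of $n$ is gauge invariant;
\item[(c)] if $A$ is flat, then $n(A)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that good times $s<t<s+L$ give different integers. By (\ref{stokes}) and the periodicity of $\cs(B_t)$, the energy exceeds $1-2\epsilon$ on each of $[s,t]$ and $[t,s+L]$. Then $\cE(A)>2-4\epsilon=E_0$, a contradiction. So $n(A)$ is well defined. Part (a) holds because goodness of a given time is an open condition and $\cs$ is continuous.

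For (b) and (c) we use that a map $u:S^3\to SU(2)$ with $u(-z)=u(z)$ factors through $\IR P^3$, and so has even degree.

On a slice, a gauge transformation of $P_L$ lifts to a map $u:S^3\to SU(2)$ with $u(z\gamma_0)=\pm\gamma_0^{-1}u(z)\gamma_0$, where the sign is constant. Applying this twice and using $\gamma_0^2=-1$ gives $u(-z)=u(z)$. This proves (b).

If $A$ is flat, then $A=u^{-1}du$ for a map $u:\IR\times S^3\to SU(2)$. The two equivariance conditions on $A$ give constants $\alpha,\beta\in SU(2)$ with
$$u(t,z\gamma_0)=\alpha\,u(t,z)\,\gamma_0,\qquad u(t+L,z)=\beta\,u(t,z)\,\sigma^{-1}.$$
Compute $u(t+L,z\gamma_0)$ in the two possible orders. Since $\gamma_0$ and $\sigma$ anticommute, we find $\alpha\beta=-\beta\alpha$. So $\tr\alpha=0$ and $\alpha^2=-1$. It follows that
$$u(t,-z)=\alpha^2u(t,z)\gamma_0^2=u(t,z).$$
Thus $n(A)=\deg u(t,\cdot)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
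Let $\cU_L$ be the set of smooth connections on $P_L$ with $\cE<E_0$ and $n$ odd. By Lemma \ref{invariant} it is open in the $C^1$ topology, it is gauge invariant, and it contains no flat connection. It contains $A^0$, which has a slice equal to $\vartheta$ and so has $n=1$.

The Yang--Mills flow does not increase $\cE$, and so by Lemma \ref{invariant}(a) it preserves $\cU_L$. By parts (a) and (b) of that lemma, the limit provided by (F3) also lies in $\cU_L$. Hence there is a minimizing sequence for $\cE$ on $\cU_L$ consisting of Yang--Mills connections. By (F1) and (F2), a subsequence converges smoothly modulo gauge. Its limit $A_L$ has $\cE(A_L)\leq\cE(A^0)<E_0$ and odd $n$. So $A_L$ lies in $\cU_L$ and minimizes $\cE$ there.

Since $\cU_L$ is open, $A_L$ is a local minimizer. It is not flat, and $\|F_{A_L}^+\|=\|F_{A_L}^-\|$ by (\ref{stokes}). Lemma \ref{liouville}, applied to the pullback of $A_L$ to $\IR\times Y$, completes the proof.
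\end{proof}

\subsection{Passage to the cylinder}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Regard $A_L$ as a connection on $P$, translated so that $|F_{A_L}|$ attains its maximum on $\{0\}\times Y$. By (F1) and (F2), along a sequence $L\to\infty$ these connections converge smoothly on compact sets, modulo gauge, to a Yang--Mills connection $A$ on $P$. It has bounded curvature and $\cE(A;\IR)\leq E_0$. By (F1), $\nabla_A^jF_A\in L^2\cap L^\infty$ for all $j$.

We first show that $A$ is not flat. Suppose that it is. The forms $F_{A_L}/\max|F_{A_L}|$ are bounded by $1$, have norm $1$ at some point of $\{0\}\times Y$, and are closed and coclosed with respect to $A_L$. By elliptic estimates a subsequence converges to a nonzero bounded form that is closed and coclosed with respect to $A$. A flat connection on $\IR\times S^3$ is trivial, so this contradicts Lemma \ref{liouville}.

Next, since the energy of $A$ is finite, there are times $s_j\to-\infty$ and $t_j\to\infty$ at which the $L^2$ curvature of the slices tends to zero. By Lemma \ref{slice} and (\ref{stokes}), the number
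$$\nu=\frac1{8\pi^2}\int_{\IR\times S^3}\big(|F_A^+|^2-|F_A^-|^2\big)$$
is an integer. Fix a large $j$. Then $s_j$ and $t_j$ are good for $A_L$ when $L$ is large. By Lemma \ref{invariant}, the gauge invariant quantity (\ref{stokes}) for $A_L$ on $[s_j,t_j]$ has absolute value less than $2\epsilon$. Letting $L\to\infty$ and then $j\to\infty$ gives $|\nu|\leq2\epsilon<1$, so $\nu=0$. Thus $\|F_A^+\|=\|F_A^-\|>0$. By Lemma \ref{liouville}, $A$ has holonomy algebra $\su(2)$ and does not split.

It remains to show that $A$ is a minimizer. Suppose that a variation $a$ supported in $(-R,R)\times Y$ lowers its energy. For large $L$, transfer $a$ by the gauge transformation used in the convergence, and add it to $A_L$ in each period. This gives a connection on $P_L$ with energy less than $\cE(A_L)$. It agrees with $A_L$ on $[R,L-R]$, and this interval contains a good time. So it lies in $\cU_L$, contrary to the choice of $A_L$.

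Finally, $A$ lifts to an $SU(2)$ connection, with the same adjoint bundle and the same variations.
\end{proof}

\section{Which homogeneous spaces are normal}

\begin{proof}[Proof of Corollary \ref{corC}]
Let $e_i$ and $Z_i$ be the left and right invariant vector fields on $S^3$ that equal $T_i$ at the identity. The $Z_i$ are Killing fields, they descend to $Y$, and $\sum Z_i\otimes Z_i=\sum e_i\otimes e_i$. Since $l_2=l_3$, the field $e_1$ is also Killing, and under (iii) it descends to $Y$. Then
$$g^{-1}=\partial_t\otimes\partial_t+l_2^{-2}\sum_iZ_i\otimes Z_i+(l_1^{-2}-l_2^{-2})\,e_1\otimes e_1.$$
The last coefficient is positive, so (iii) implies (ii). Theorem \ref{thmA} shows that (ii) implies (i).

If (iii) fails, some element of $\Gamma$ reverses $T_1$. Theorem \ref{thmB} then shows that (i) fails for $\IR\times Y$, and for $(\IR/L\IZ)\times Y$ when $L$ is large.

For arbitrary $L$, choose an integer $N$ with $NL$ large, and let $\pi$ be the covering of $(\IR/L\IZ)\times Y$ by $(\IR/NL\IZ)\times Y$. Taking the product of the fibers of $P_{NL}$ over the $N$ preimages of each point gives a bundle with compact structure group $SO(3)^N\rtimes\IZ/N\IZ$. Its adjoint bundle is $\pi_*ad(P_{NL})$. Its connections correspond bijectively to those of $P_{NL}$, with the same energy. So $A_{NL}$ gives a local minimizer on it. A splitting of this connection could be pulled back by $\pi$ and projected onto $ad(P_{NL})$, and this would split $A_{NL}$. Hence (i) fails.
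\end{proof}

Among compact manifolds, these phenomena are confined to a single universal cover.

\begin{proposition}\label{rest}
A compact homogeneous Riemannian four-manifold whose universal cover is not diffeomorphic to $\IR\times S^3$ is normal. If it is oriented, every local minimizer on it therefore splits.
\end{proposition}

\begin{proof}
Let $K$ be the identity component of the isometry group, and let $K'$ be its semisimple part. An orbit of $K'$ has finite fundamental group. By the classification of homogeneous spaces of dimension at most four (see \cite{bb}), it is a point or is covered by $S^2$, $S^3$, $S^2\times S^2$, $\mathbb{CP}^2$ or $S^4$. In the case of $S^3$, the manifold is covered by $\IR\times S^3$.

In the other cases $K'$ acts in the standard way. The tangent space of the orbit is then a sum of inequivalent nontrivial irreducible modules for the isotropy algebra of $K'$, one for each simple factor of $K'$. The central Killing fields are fixed by the isotropy algebra. They are therefore orthogonal to the orbit, and they span its normal space. Their inner products are constant, so some of them form an orthonormal frame of that space everywhere.

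For each simple factor, take a basis that is orthonormal for an invariant inner product. The tensor $\sum X\otimes X$ formed from this basis is $K$ invariant. By Schur's lemma it is a positive multiple of $g^{-1}$ on the corresponding module, and it vanishes on the other summands. Rescaling these bases and adjoining the central frame gives (\ref{normal}). The last assertion follows from Theorem \ref{thmA}.
\end{proof}

\end{document}
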